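# Grain-error codes beyond sphere packing and group codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the leading term of the Gabrys–Yaakobi–Dolecek upper bound on codes correcting $t$ grain errors, for every $t\ge2$. The improvement factor is asymptotic to $(4/3)^t$. For $t=1$ we construct codes of size $(1+c)2^n/n$ for all large $n$, with an absolute constant $c>0$. Hence group codes are not asymptotically optimal. We also improve the lower bound for fixed $t\ge4$ by a factor $2^t/(t+1)$.

## 1. Introduction

For $x\in\{0,1\}^n$, let $B_t(x)$ be the set of words obtained by flipping at most $t$ of the positions $i\ge2$ with $x_i\ne x_{i-1}$. This is the overlapping grain-error model of [1, 3]. Two words are *confusable* if their sets $B_t$ meet. Let $M(n,t)$ be the largest size of a code with no two confusable words. Put

$$\underline c_t=\liminf_{n\to\infty}\frac{n^tM(n,t)}{2^n},\qquad \overline c_t=\limsup_{n\to\infty}\frac{n^tM(n,t)}{2^n},\qquad R(\tau)=\limsup_{n\to\infty}\frac{\log_2M(n,\lceil\tau n\rceil)}n .$$

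### Previous results

**Upper bounds.** Gabrys, Yaakobi and Dolecek [1, Theorem 1] proved

$$M(n,t)\le 2\sum_{k=0}^{n-1}\binom{n-1}{k}\Big/\sum_{j\le t}\binom kj. \tag{1}$$

This gives $\overline c_t\le 2^t\,t!$. Related bounds for non-overlapping errors appear in [2, 4]. For $t=1$, Fazeli, Vardy and Yaakobi [5] and Cullina and Kiyavash [6] improved the lower-order terms. Sharov and Roth [7] improved the bounds for particular parameters and for $t$ linear in $n$. To my knowledge, the constant $2^t\,t!$ has not been improved for any $t$.

The rate bound of [7] comes from asymmetric errors on half of the coordinates, together with the McEliece–Rodemich–Rumsey–Welch (MRRW) bound. As $\tau\to0$, both it and (1) have the form

$$R(\tau)\le 1-\tau\log_2\frac{e}{2\tau}+o(\tau). \tag{2}$$

**Lower bounds.** The group codes of [1] give $M(n,1)\ge2^n/n$. Larger codes are known at small lengths [1, 7], but I know of no infinite family with a leading constant above $1$.

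BCH codes give $M(n,t)\ge2^n/n^t$ when $n$ is a power of two [2]. For $t=2$ and $t=3$, Preparata and Goethals codes give the constants $2$ and $4$ when $n$ is a power of four.

### New results

Consider $t$ independent trials, each with three outcomes of probabilities $\frac14,\frac12,\frac14$. Let $X$ and $Y$ count the first and second outcomes, and set

$$P_t=\max_{0\le a\le t}\Pr(X\le a,\ Y\le t-a).$$

**Theorem 1.** For every $t\ge 2$,

$$\overline c_t\le \frac{(3/2)^t\,t!}{P_t}<2^t\,t!,$$

and $P_t\to1$ as $t\to\infty$. Moreover, as $\tau\to0$,

$$R(\tau)\le 1-\tau\log_2\frac{2e}{3\tau}+o(\tau).$$

| $t$ | previous bound on $\overline c_t$ | Theorem 1 |
|---|---|---|
| 2 | 8 | $72/11<6.55$ |
| 3 | 48 | $648/23<28.2$ |
| 4 | 384 | $31104/173<180$ |
| large | $2^t\,t!$ | $(1+o(1))(3/2)^t\,t!$ |

The rate bound improves (2) by $\tau\log_2(4/3)+o(\tau)$. I have not evaluated the method of [7] with the 2026 refinements of the MRRW bound (see [13]).

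**Theorem 2.** $\underline c_1>1+2^{-40}$. In particular, $M(n,1)\ge(1+2^{-40})\,2^n/n$ for all sufficiently large $n$.

**Theorem 3.** For every prime $p>\max(t,\lceil n/2\rceil)$,

$$M(n,t)\ge\frac{2^n}{(t+1)p^t}.$$

Consequently $\underline c_t\ge2^t/(t+1)$.

Theorem 3 improves the previous constant for every $t\ge4$. The constant in Theorem 2 is tiny and has not been optimized; its significance is that it exceeds $1$. The upper and lower bounds still do not meet. Theorems 2 and 3 also hold for non-overlapping errors, since that model allows fewer error patterns.

Throughout, $e_S$ is the indicator vector of a set $S$, and $e_i=e_{\{i\}}$.

## 2. Proof of Theorem 1

Sphere packing uses the words that reach a centre $w$ by $t$ errors. We instead use words obtained from $w$ by making $a$ errors and undoing $t-a$ others. Cullina and Kiyavash [8] mixed the two directions in this way for deletions. For grain errors, two such words need not be confusable, because adjacent positions interfere. We control the interference by parsing $w$.

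In this section, addition of words is modulo $2$.

### 2.1 Tokens and admissible sets

Fix $K$. Split the positions into $N=\lfloor n/K\rfloor$ consecutive blocks of length $K$, ignoring any remainder. Given $w$, write $z_i=w_i+w_{i-1}$ at every position of a block except its first.

Parse these bits from right to left, separately in each block. A $0$ forms the token $\mathtt0$. A $1$ is joined with its left neighbour to form a token $\mathtt{01}$ or $\mathtt{11}$. An unmatched $1$ at the left end is discarded.

- An *out-position* is the right position of a token $\mathtt{01}$ or $\mathtt{11}$. It satisfies $w_i\ne w_{i-1}$.
- An *in-position* is the position of a token $\mathtt0$, or the left position of a token $\mathtt{01}$. It satisfies $w_i=w_{i-1}$.

For uniformly random $w$, let $\mu_0,\mu_{01},\mu_{11}$ be the expected numbers of tokens of each type in a block. Parsing an infinite random sequence gives independent tokens with probabilities $\frac12,\frac14,\frac14$ and mean length $\frac32$. By the law of large numbers,

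$$(\mu_0,\mu_{01},\mu_{11})/K\longrightarrow(\tfrac13,\tfrac16,\tfrac16)\qquad(K\to\infty). \tag{3}$$

Fix $0\le a\le t$. A set $S=O\cup I$ is *admissible for $w$* if:

1. $O$ consists of $a$ out-positions and $I$ consists of $t-a$ in-positions;
2. $S$ has at most one position in each block;
3. among the positions of $S$ that lie in tokens $\mathtt{01}$, all those in $I$ are to the left of all those in $O$.

Let $S=O\cup I$ and $S'=O'\cup I'$ be admissible for $w$. Say that $S$ *obstructs* $S'$ if some $i\in O'$ has $i-1\in S$. In that case $(i-1,i)$ is a token $\mathtt{01}$ and $i-1\in I$.

**Lemma 4.**

(i) $S$ and $S'$ cannot both obstruct each other.

(ii) If $S$ does not obstruct $S'$, then $y=w+e_{O\cup O'}$ belongs to $B_t(w+e_S)$.

*Proof.* (i) Otherwise there are two tokens $\mathtt{01}$, the first meeting $I$ and $O'$, and the second meeting $I'$ and $O$. They are distinct by condition 2. Condition 3 for $S$ puts the first to the left of the second. Condition 3 for $S'$ gives the opposite order.

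(ii) The word $x=w+e_S$ differs from $y$ on $I\cup(O'\setminus O)$, a set of size at most $t$. If $i\in I$, then $i-1\notin S$ by condition 2, so $x_i\ne w_i=w_{i-1}=x_{i-1}$. If $i\in O'\setminus O$, then $i-1\notin S$ by hypothesis, so $x_i=w_i\ne w_{i-1}=x_{i-1}$. Thus all these flips are allowed. ∎

### 2.2 Fixed $t$

Choose $a$ attaining $P_t$, and let $C$ be a code. An *incidence* is a pair $(x,w)$ with $x=w+e_S\in C$ and $S$ admissible for $w$. Call it *bad* if there is another incidence $(w+e_{S'},w)$ such that $S$ obstructs $S'$.

**Each $w$ belongs to at most one incidence that is not bad.** Given two, neither set would obstruct the other. Lemma 4(ii) would then make the two codewords confusable.

**Each $x\in C$ belongs to at most $16^tn^{t-1}$ bad incidences.** Take a bad incidence, with $S,S'$ as above. Put

$$x'=w+e_{S'},\qquad y=w+e_{O\cup O'},\qquad E=I\cup O'.$$

The set $E$ has size $t$ and contains two adjacent positions, so there are at most $n^{t-1}$ choices for it. The support of $x+y$ lies in $E$, which leaves at most $2^t$ choices for $y$. By both parts of Lemma 4, $y\in B_t(x')$. Hence $y$ determines the codeword $x'$. Finally,

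$$S\subseteq E\cup\operatorname{supp}(x+x'),$$

because $I$ and $O\cap O'$ lie in $E$, while $O\setminus O'\subseteq S\triangle S'$. The right side has at most $3t$ elements. So there are at most $8^t$ choices for $S$, and $S$ determines $w$. This proves the claim.

For any word $x$, let $D(x)$ be the number of sets $S$ that are admissible for $x+e_S$. By double counting, the mean of $D$ equals the mean number of admissible sets of a random word.

Take $t$ tokens in distinct blocks, of which $j$ have type $\mathtt{11}$ and $k$ have type $\mathtt0$. They support exactly one admissible set if $j\le a$ and $k\le t-a$, and none otherwise. Therefore

$$\mathbb ED=\binom Nt\sum_{j\le a,\ k\le t-a}\frac{t!}{j!\,k!\,(t-j-k)!}\,\mu_{11}^j\,\mu_0^k\,\mu_{01}^{t-j-k}.$$

Put $v=(2/3)^tP_t/t!$ and fix $0<\varepsilon<v/2$. By (3), we can fix $K$ so that $\mathbb ED\ge(v-\varepsilon)n^t$ for all large $n$.

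Changing one bit of $x$ affects only the sets $S$ that meet its block. It therefore changes $D(x)$ by at most $Kn^{t-1}$. McDiarmid's inequality [12] states that a function of $n$ independent bits, with single-bit differences at most $b$, falls at least $s$ below its mean with probability at most $\exp(-2s^2/(nb^2))$. So $D(x)\ge(v-2\varepsilon)n^t$ for all but $2^ne^{-2\varepsilon^2n/K^2}$ words.

Counting the incidences that are not bad gives, for large $n$,

$$|C|\le\frac{2^n}{(v-2\varepsilon)n^t-16^tn^{t-1}}+2^ne^{-2\varepsilon^2n/K^2}.$$

Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\overline c_t\le1/v$.

For $t\ge2$, the choice $a=1$ shows that

$$P_t\ge(1+t/3)(3/4)^t-2^{-t}>(3/4)^t,$$

so $1/v<2^t\,t!$. The choice $a=\lfloor3t/8\rfloor$ and the law of large numbers show that $P_t\to1$.

### 2.3 Linearly many errors

Fix $0<\varepsilon<1/9$. Choose $K$ so that $\mu_0$ and $\mu_{01}+\mu_{11}$ both exceed $(\frac13-\varepsilon)K$. Define the disjoint sets

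$$\mathcal I(x)=\{i: i\text{ is a token }\mathtt0\text{ of }x+e_i\},\qquad \mathcal O(x)=\{i: i\text{ is an out-position of }x+e_i\}.$$

For random $x$, their sizes are sums of independent bounded contributions from the blocks. Their means are $N\mu_0$ and $N(\mu_{01}+\mu_{11})$. By Hoeffding's inequality, there is $\gamma=\gamma(\varepsilon)>0$ such that, for large $n$, both sizes are at least $(\frac13-2\varepsilon)n$ for all but $2^{(1-\gamma)n}$ words.

Let $x$ be a codeword outside this exceptional set. Suppose $Kt\le\varepsilon n$, and put $a=\lfloor t/2\rfloor$. Form $S$ from $a$ elements of $\mathcal O(x)$ and $t-a$ elements of $\mathcal I(x)$, all in distinct blocks. There are at least $((\frac13-3\varepsilon)n)^t/(a!\,(t-a)!)$ such sets.

Each such $S$ is admissible for $w=x+e_S$. It contains no left position of a token $\mathtt{01}$, so it obstructs nothing. By Lemma 4(ii), each $w$ arises in this way from at most one codeword. Thus

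$$M(n,t)\le\frac{2^n\lfloor t/2\rfloor!\,\lceil t/2\rceil!}{((\frac13-3\varepsilon)n)^t}+2^{(1-\gamma)n}.$$

For $t=\lceil\tau n\rceil$ with $\tau$ sufficiently small, the first term dominates. Stirling's formula gives

$$R(\tau)\le1-\tau\log_2\frac{2e(\frac13-3\varepsilon)}{\tau}.$$

Since $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

In this section and the next, complement every second coordinate of every word. After this bijection, **an error may flip position $i\ge2$ of $u$ exactly when $u_i=u_{i-1}$.**

We first reduce to a graph colouring problem in which about $m/2$ colours at length $m$ correspond to codes of size $2^n/n$. We then save a fraction of these colours at one fixed length, leaving a few words uncoloured. Finally, we show that part of the saving survives at all large lengths.

### 3.1 Reduction to colouring

Define a graph $H_m$ on $\{0,1\}^m$. Suppose $i<j$, $u_i=1$ and $u_j=0$. Join $u$ to $u'=u-e_i+e_j$ if either

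- $j-i\ge3$; or
- $j-i=2$, and either $i=1$ or $u_{i-1}=u_{i+1}$.

Three properties follow directly from the definition.

**(H1)** The map $u\mapsto\sum_i iu_i\bmod m$ is a proper colouring of $H_m$, as in [9].

**(H2)** Split words of length $Lm$ into $L$ blocks of length $m$. An edge of $H_{Lm}$ either changes one block along an edge of $H_m$, or changes one bit in each of two blocks.

**(H3)** For $N\le m$, fixing the last $m-N$ bits in $H_m$ induces $H_N$.

Write $\alpha$ for the independence number.

**Lemma 5.** $M(n,1)\ge\alpha(H_{n+3})/16$.

*Proof.* From a maximum independent set, keep at least one sixteenth of the words so that the weight modulo $4$ and the bits in positions $n+1,n+2$ are constant. We show that the length-$n$ prefixes of the kept words are distinct and pairwise non-confusable.

Suppose that distinct kept words $u,u'$ have equal or confusable prefixes. They differ in at most three positions, so their weights are equal. After renaming, $u'=u-e_i+e_j$ with $i<j$.

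If $j=n+3$, then $j-i\ge3$ and the words are adjacent, a contradiction.

Otherwise $j\le n$. The common received word $y$ arises from one prefix by an error at $i$, and from the other by an error at $j$. Hence $i\ge2$ and

$$y_i=y_j,\qquad y_{i-1}\ne y_i,\qquad y_{j-1}\ne y_j.$$

These relations exclude $j=i+1$. If $j=i+2$, they give $u_{i-1}=u_{i+1}$. So the words are again adjacent, a contradiction. ∎

Call $(m,q,\varepsilon)$ *achievable* if $H_m$ can be properly coloured with $q$ colours after deleting at most $\varepsilon2^m$ vertices.

### 3.2 A saving at one length

Set

$$K=2^{16},\qquad \eta=\frac1{128K^2}=2^{-39},\qquad m_0=2^{90},\qquad q_0=\frac{(1-\eta)m_0}2 .$$

**Lemma 6.** The triple $(m_0,q_0,m_0^{-10})$ is achievable.

*Proof.* Write $m=m_0$. Call a word *regular* if every window of $K$ consecutive bits contains both $0110$ and $1001$ as substrings. Splitting a window into groups of four bits shows that the fraction of irregular words is at most

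$$2m(15/16)^{K/4}\le2^{91}e^{-1024}<m^{-10}.$$

We colour the regular words. Orient each edge as $u\to u'=u-e_i+e_j$ with $i<j$, and write $\Delta f=f(u')-f(u)$. Only edges between regular words are considered.

Let $A(u)=\sum_i a_iu_i$, where $a_1=0$, $a_m=m+1$, and $a_i=i$ otherwise. Every edge has $2\le\Delta A\le m+1$. Call an edge *short* if $\Delta A=2$. A short edge has $j=i+2$, $i\ge2$ and $j\le m-1$, so it has one of four forms. The last column of the table displays maximal runs.

| type | positions $i-1,\dots,i+3$ | effect on runs |
|---|---|---|
| (a) | $01000\to00010$ | $0^r\,1\,0^s\to0^{r+2}\,1\,0^{s-2}$, with $s\ge3$ |
| (b) | $11101\to10111$ | $1^r\,0\,1^s\to1^{r-2}\,0\,1^{s+2}$, with $r\ge3$ |
| (c) | $01001\to00011$ | $0^r\,1\,0^2\,1^s\to0^{r+2}\,1^{s+1}$ |
| (d) | $11100\to10110$ | $1^r\,0^s\to1^{r-2}\,0\,1^2\,0^{s-1}$, with $r\ge3$, $s\ge2$ |

We construct a function that increases along every short edge and changes by $O(K^2)$ along every edge. It has two parts.

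**First part.** A *trap* is an occurrence of a substring $10(11)^k0$ with $k\ge1$. Equivalently, it is a $0$-run of length one followed by a $1$-run of even length, with neither run at an end of the word. Let $T$ count the traps and let $Z$ count the occurrences of $10$. Put $\Phi=2T-Z$.

No short edge decreases $T$:

- In (a) and (c), no displayed run on the left is one of the two runs of a trap.
- In (b), the lengths of all $0$-runs and the parities of all $1$-runs are preserved.
- In (d), the run $1^r$ keeps its parity, and $0^s$ is not the $0$-run of a trap. A new trap $10110$ also appears.

For (a), (b), (c), (d), the values of $\Delta Z$ are $0,0,-1,1$ respectively. Hence

$$\Delta\Phi\ge0\ \text{ for (a), (b)},\qquad \Delta\Phi\ge1\ \text{ for (c), (d)}. \tag{4}$$

A position lies in at most two traps. Indeed, a $1$ can be the initial symbol or lie in the even run, and a $0$ can be the singleton or the final symbol. Each role determines the trap. A position also lies in at most one occurrence of $10$. So one bit flip changes $\Phi$ by at most $5$, and $|\Delta\Phi|\le10$ on every edge.

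**Second part.** If $u_p=0$, scan right from $p$. Let $d(p)$ count the $1$-runs met before the first $1$-run of even length. If $u_p=1$, scan left, and let $d(p)$ count the $0$-runs met before the first $0$-run of even length. In both cases, stop if the word ends. Put $\Psi=\sum_pd(p)$.

The function $d$ is constant on each run. Moves (a) and (b) preserve the sequence of runs and their parities, so they preserve the value of $d$ on each run. Each transfers two symbols to a run whose value of $d$ is larger by one. Hence

$$\Delta\Psi=2\quad\text{for (a), (b)}. \tag{5}$$

In a regular word, $0\le d(p)\le K/2$, and $d(p)$ is determined by the bits within distance $K$ of $p$. An edge therefore changes at most $2(2K+1)$ of these values. So $|\Delta\Psi|\le2K^2+K$ on every edge.

**The colouring.** Let $G=\Psi+3K^2\Phi$. By (4), (5) and the bounds on $|\Delta\Phi|$ and $|\Delta\Psi|$,

$$\Delta G\ge2\ \text{ on short edges},\qquad |\Delta G|\le33K^2\ \text{ on all edges}.$$

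Define

$$h=(\tfrac12-\eta)A+\eta G.$$

On a short edge, $\Delta h\ge(1-2\eta)+2\eta=1$. On any other edge, $\Delta h\ge\frac32-3\eta-\frac{33}{128}>1$. On every edge,

$$\Delta h\le(\tfrac12-\eta)(m+1)+\tfrac{33}{128}\le q_0-1 .$$

Thus $1\le\Delta\lfloor h\rfloor\le q_0-1$, and $\lfloor h\rfloor\bmod q_0$ properly colours the regular words. ∎

### 3.3 Making uncoloured words rarer

We cannot simply concatenate blocks of length $m_0$, because almost every long word contains an irregular block. The next lemma tolerates one exceptional block at a small cost. It modifies the usual product construction of single-error-correcting codes (compare Phelps [10]) so that exceptional blocks share four reserved syndromes.

**Lemma 7.** Suppose $(m,q,\varepsilon)$ is achievable and $2\le m\le3q$. Let $L=2^r-4$ with $r\ge3$. Then

$$\big(Lm,\ (L+4)q,\ L^2m^4\varepsilon^2\big)$$

is achievable.

*Proof.* Let $F$ be the deleted set, and let $\varphi$ be a proper $\mathbb Z_q$-colouring of its complement. Let $F_s$ be the set of words within Hamming distance $s$ of $F$. Then $F_2$ has density at most $m^2\varepsilon$.

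Choose a subgroup $W\le\mathbb F_2^r$ of order four, and list the elements outside $W$ as $\ell_1,\dots,\ell_L$. By (H1) and $m\le3q$, the graph induced on $F$ has a proper colouring

$$u\mapsto(\omega(u),\varphi(u))\in(W\setminus\{0\})\times\mathbb Z_q .$$

This extends $\varphi$ to all words. For $1\le b\le L$, define

$$\lambda_b(u)=\begin{cases}\omega(u)&\text{if }u\in F,\\ \ell_b&\text{if }u\notin F_1\text{ and }u\text{ has odd weight},\\ 0&\text{otherwise.}\end{cases}$$

If $u,u'$ differ in one bit, then

$$\lambda_b(u)+\lambda_b(u')=\ell_b,\quad\text{or else}\quad \lambda_b(u)+\lambda_b(u')\in W\ \text{ and }\ u,u'\in F_2. \tag{6}$$

To see this, let $u$ be the word of odd weight. If $u\notin F_1$, then $u'\notin F$, and the labels are $\ell_b$ and $0$. If $u\in F_1$, then both labels lie in $W$ and both words lie in $F_2$.

Delete from $H_{Lm}$ the words with at least two blocks in $F_2$. Their density is at most $L^2m^4\varepsilon^2$. Give each remaining word $(u^1,\dots,u^L)$ the colour

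$$\Big(\sum_b\lambda_b(u^b),\ \sum_b\varphi(u^b)\Big)\in\mathbb F_2^r\times\mathbb Z_q .$$

We check the two kinds of edges in (H2).

Suppose an edge changes one bit in each of two blocks. The $\ell_b$ are distinct and lie outside $W$. By (6), the two label changes can therefore cancel only if both blocks are in $F_2$. Such words were deleted.

Suppose an edge changes block $b$ along an edge $uu'$ of $H_m$. If neither word is in $F$, then $\varphi$ changes. If both are in $F$, then $(\omega,\varphi)$ changes. If exactly one is in $F$, then one label lies in $W\setminus\{0\}$ and the other lies in $\{0,\ell_b\}$. In every case the colour changes. ∎

### 3.4 All large lengths

Starting from Lemma 6, let $L_k$ be the largest number of the form $2^r-4$ that is at most $\sqrt{m_k}$. Then $L_k\ge\sqrt{m_k}/4$. Put

$$m_{k+1}=L_km_k,\qquad q_{k+1}=(L_k+4)q_k .$$

The ratio $q_k/m_k$ increases, so $m_k\le3q_k$ for all $k$. Since $m_{k+1}\le m_k^{3/2}$,

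$$L_k^2\,m_k^4\,m_k^{-20}\le m_k^{-15}\le m_{k+1}^{-10}.$$

By Lemma 7 and induction, every triple $(m_k,q_k,m_k^{-10})$ is achievable. Also

$$\sum_k\frac4{L_k}\le16\sum_km_k^{-1/2}\le32\,m_0^{-1/2}=\frac\eta2,$$

and hence

$$\frac{q_k}{m_k}\le\frac{1-\eta}2\,e^{\eta/2}\le\frac12e^{-\eta/2}. \tag{7}$$

For large $N$, choose $k$ with $m_k^2\le N<m_{k+1}^2$, and put $L=\lceil N/m_k\rceil$. Then $L\le m_k^2$ and $N\le Lm_k\le N+\sqrt N$.

Let $\varphi$ be the partial $\mathbb Z_{q_k}$-colouring at length $m_k$. The words of length $Lm_k$ in which every block is coloured have density at least $1-m_k^{-8}$. Colour these words by

$$\Big(\sum_{b=1}^L b\operatorname{wt}(u^b)\bmod L,\ \ \sum_{b=1}^L\varphi(u^b)\bmod q_k\Big).$$

Moving a $1$ between two blocks changes the first coordinate. An edge within one block changes the second. By (H2), the colouring is proper.

Some colour class is therefore an independent set of density at least $(1-m_k^{-8})/(Lq_k)$. By (H3) and averaging, $H_N$ has an independent set of at least the same density. Now (7) gives

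$$\alpha(H_N)\ge\big(2e^{\eta/2}-o(1)\big)\frac{2^N}{N}.$$

Lemma 5 with $N=n+3$ yields $\underline c_1\ge e^{\eta/2}>1+2^{-40}$. ∎

## 4. Proof of Theorem 3

We keep the complemented coordinates of Section 3. Define the integer pair sums

$$s_k(u)=u_{2k-1}+u_{2k}\in\{0,1,2\},\qquad1\le k\le\lceil n/2\rceil,$$

with $u_{n+1}=0$. Up to relabelling, this is the ternary map that [1] adopts from Grassl et al. We measure its values in the $\ell_1$ metric rather than the Hamming metric, and use power-sum checks as in [9, 11].

Partition the words according to the values of

$$\lfloor\operatorname{wt}(u)/2\rfloor\bmod(t+1)\qquad\text{and}\qquad\sum_kk^js_k(u)\bmod p\quad(1\le j\le t).$$

There are at most $(t+1)p^t$ classes. It suffices to show that each class is a code.

Let $u,u'$ be confusable words in one class, and put $\delta_k=s_k(u)-s_k(u')$. Let $U$ and $V$ be the multisets containing $k$ with multiplicities $\max(\delta_k,0)$ and $\max(-\delta_k,0)$ respectively. They are disjoint, and their elements are nonzero in $\mathbb F_p$.

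The words differ in at most $2t$ positions, so $|U|+|V|\le2t$. The difference $|U|-|V|=\operatorname{wt}(u)-\operatorname{wt}(u')$ is congruent to $0$ or $\pm1$ modulo $2t+2$. It therefore equals $0$ or $\pm1$, and so $|U|,|V|\le t$.

Pad both multisets with zeros to size $t$. Their first $t$ power sums agree in $\mathbb F_p$. Since $p>t$, Newton's identities show that the padded multisets are equal. Thus $U$ and $V$ are empty, and all pair sums of $u$ and $u'$ agree.

If $u\ne u'$, then some pair is $01$ in one word and $10$ in the other. The words differ at the second position of this pair, and neither can suffer an error there. This contradicts confusability, so each class is a code.

For fixed $t$, the prime number theorem lets us take $p=(\frac12+o(1))n$. This gives $\underline c_t\ge2^t/(t+1)$. ∎
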